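# Can strong gravity set its own scale?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Newton's force plus a $1/r$ attraction can obey the Tully–Fisher relation for galaxies of every mass and shape. The strength of the new term is generated by the matter itself, through a universal energy function. All forces are central, pairwise and attractive, with explicit couplings for which we prove sharp bounds. The theory reproduces the two-body force and virial relation of MOND. Yet it has no external field effect, meets the Cassini bound, and admits a homogeneous cosmology with a linear perturbation theory.

---

Flat rotation curves and the excess lensing of galaxies are usually read as evidence for Dark Matter (DM). They may instead mean that gravity is stronger at large distances than Newton's law allows. Das and Sur [1] argued that much of the evidence can be accounted for by an additional logarithmic potential, that is, by the attraction

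$$F=\frac{GMm}{r^2}+\frac{\lambda Mm}{r},\qquad \lambda=\frac{G}{r_1},\tag{1}$$

with $r_1$ a fixed galactic length. This law, which goes back to Tohline and to Kuhn and Kruglyak [2], has a well-known defect. It predicts the asymptotic speed $v^2=\lambda M$, whereas galaxies obey the baryonic Tully–Fisher relation $v^4=GMa_0$, with $a_0\simeq1.2\times10^{-10}\ {\rm m\,s^{-2}}$ [3]. Over four decades in mass, the ratio of predicted to observed speed changes tenfold.

Hehl and Mashhoon, who obtain Eq. (1) from nonlocal gravity, therefore suggested a kernel that depends on the distribution of matter [4]. One can put $\lambda\propto M^{-1/2}$ by hand [1,5], but this does not say what $M$ is when several bodies are present. Using the mass of the attracting body violates momentum conservation [6].

The established remedy is to give up pair forces for the nonlinear field equations of Modified Newtonian Dynamics (MOND) [7], namely AQUAL [8], QUMOND [9] and their generalizations [10]. In AQUAL and QUMOND, even a uniform external field alters the internal motions of a system. This external field effect is now in $3$–$15\sigma$ tension with Cassini tracking, depending on the galaxy sample and mass modelling [11]. Milgrom has also given models with explicit pair interactions, but these modify inertia and have no known Newtonian limit [12].

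In this essay we keep both Eq. (1) and Newton's laws of motion, and let the matter determine $\lambda$. The coupling of a pair must then depend on the other bodies. Otherwise, invariance under subdividing a body would make the force additive in each mass, and $\lambda$ would be constant.

Take masses $m_i$ at distinct points $\mathbf x_i$, with separations $r_{ij}$ and total mass $M$. Smooth their density $\rho$ over a length $\sqrt s$:

$$K_s(\mathbf y)=\frac{e^{-y^2/4s}}{(4\pi s)^{3/2}},\qquad \rho_s=K_s*\rho=\sum_i m_iK_i,\tag{2}$$

where $K_i\equiv K_s(\mathbf y-\mathbf x_i)$. Define

$$W(s)=\left(\tfrac32\right)^{3/2}(4\pi s)^{3/4}\int d^3y\,\rho_s^{3/2}.\tag{3}$$

Rescaling $\mathbf y$ shows that $W$ depends on the positions and on $s$ only through $\mathbf x_i/\sqrt s$. As $s\to0$ the Gaussians separate, and $W\to\sum_i m_i^{3/2}$. As $s\to\infty$ they merge, and $W=M^{3/2}+O(s^{-1/2})$. We propose the potential energy

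$$U=-\sum_{i<j}\frac{Gm_im_j}{r_{ij}}+\frac{\sqrt{Ga_0}}{3}\int_{s_0}^\infty\frac{ds}{s}\left[M^{3/2}-W(s)\right],\tag{4}$$

with $s_0=\ell^2/12$. Here $\ell$ is a universal length, far below galactic sizes, which protects the Solar System. We use $\ell=30$ pc for illustration. The term $M^{3/2}$ makes the integral converge and exerts no force. The dynamics is Galilei invariant and conserves energy, momentum and angular momentum.

Our main result is that, for any number and arrangement of bodies, Eq. (4) gives exactly the force law (1):

$$\mathbf F_i=\sum_{j\ne i}m_im_j\left(\frac{G}{r_{ij}^2}+\frac{\lambda_{ij}}{r_{ij}}\right)\frac{\mathbf x_j-\mathbf x_i}{r_{ij}},\tag{5}$$

$$\lambda_{ij}=\frac{C\,r_{ij}^2}{6}\int_{s_0}^\infty\frac{ds}{s^{5/4}}\int d^3y\,\frac{K_iK_j}{\sqrt{\rho_s}},\tag{6}$$

where $C=\frac12(\frac32)^{3/2}(4\pi)^{3/4}\sqrt{Ga_0}\simeq6.13\sqrt{Ga_0}$. The couplings are symmetric and positive, and they decrease when mass is added anywhere. They obey the bounds

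$$\frac23\sqrt{\frac{Ga_0}{M}}\left(1-e^{-3r_{ij}^2/2\ell^2}\right)\le\lambda_{ij}\le\frac23\sqrt{Ga_0}\;\frac{(m_i+m_j)^{3/2}-m_i^{3/2}-m_j^{3/2}}{m_im_j},\tag{7}$$

in which neither factor $2/3$ can be improved, and the sum rule

$$\sum_{i<j}m_im_j\lambda_{ij}=\frac23\sqrt{Ga_0}\left[M^{3/2}-W(s_0)\right].\tag{8}$$

Thus, at separations well above $\ell$, every pair in every system attracts at least as strongly as in Eq. (1) with $r_1=\frac32\sqrt{GM/a_0}$.

To prove Eqs. (5) and (6), differentiate $U$ with respect to $\mathbf x_i$. The second term gives body $i$ the acceleration $\mathbf g(\mathbf x_i)$, where

$$\mathbf g(\mathbf x)=C\int_{s_0}^\infty\frac{ds}{s^{1/4}}\,\nabla\left(K_s*\sqrt{\rho_s}\right)(\mathbf x).\tag{9}$$

Use $\nabla\sqrt{\rho_s}=\nabla\rho_s^{3/2}/(3\rho_s)$ and integrate by parts. The surface terms vanish by Gaussian decay, and

$$\begin{aligned}\int d^3y\,K_i\nabla\sqrt{\rho_s}&=-\frac13\int d^3y\,\rho_s^{3/2}\,\nabla\frac{K_i}{\rho_s}\\&=\frac13\sum_jm_j\int d^3y\,\frac{K_i\nabla K_j-K_j\nabla K_i}{\sqrt{\rho_s}}\\&=\sum_jm_j\frac{\mathbf x_j-\mathbf x_i}{6s}\int d^3y\,\frac{K_iK_j}{\sqrt{\rho_s}}.\end{aligned}\tag{10}$$

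The last step uses $\nabla K_i=-(\mathbf y-\mathbf x_i)K_i/2s$. Inserting Eq. (10) in Eq. (9) gives the stated force.

For the sum rule, note that by Eq. (5) the left side of Eq. (8) equals $\sum_i\mathbf x_i\cdot\nabla_i$ acting on the second term of $U$. The scaling of $W$ gives $\sum_i\mathbf x_i\cdot\nabla_iW=-2s\,\partial_sW$. The integrand is then a total derivative, and Eq. (8) follows.

The upper bound in Eq. (7) is now immediate. Deleting all other bodies and lowering $s_0$ to zero can only increase Eq. (6), and the resulting value is fixed by Eq. (8) for two bodies. An isolated pair approaches this value when $r_{ij}\gg\ell$.

For the lower bound, put the origin midway between bodies $i$ and $j$, so that

$$K_iK_j=K_{2s}(r_{ij})\,K_{s/2}(\mathbf y).\tag{11}$$

Let $\tilde\rho=MK_s(\mathbf y)$ be the smoothed density obtained by moving all the mass to the origin. Convexity gives

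$$\rho_s^{-1/2}\ge\tilde\rho^{-1/2}+\tfrac12\,\tilde\rho^{-3/2}(\tilde\rho-\rho_s).$$

Multiply by $K_{s/2}$ and integrate. The weight $K_{s/2}\,\tilde\rho^{-3/2}$ is proportional to $e^{-y^2/8s}$, whose overlap with $K_s(\mathbf y-\mathbf x_k)$ is greatest at $\mathbf x_k=0$. The last term therefore contributes a nonnegative amount, and

$$\int d^3y\,\frac{K_iK_j}{\sqrt{\rho_s}}\ge\int d^3y\,\frac{K_iK_j}{\sqrt{\tilde\rho}}=\left(\frac23\right)^{3/2}\frac{e^{-r_{ij}^2/8s}}{(4\pi s)^{3/4}\sqrt M}.$$

Integration over $s$ gives the lower bound. It is approached by two light bodies placed symmetrically on either side of a heavy one.

Composite bodies also move correctly. Their internal forces cancel in pairs. Since $K_iK_j/\sqrt{\rho_s}\le K_i\sqrt{K_j/m_j}$, dominated convergence shows that the couplings are continuous in all the positions. As a body shrinks, its centre of mass therefore acquires the acceleration of one particle of the same total mass, whatever its structure. Continuous matter is described by replacing sums with integrals.

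We can now find the rotation curves. For a single mass $M$ at the origin, the identities $\sqrt{K_s}=2^{3/2}(4\pi s)^{3/4}K_{2s}$ and $K_s*K_{s'}=K_{s+s'}$ give

$$Cs^{-1/4}\,K_s*\sqrt{\rho_s}=\frac{\sqrt{GMa_0}}{2s}\,e^{-r^2/12s}.$$

The extra field is then

$$\mathbf g_0=-\frac{\sqrt{GMa_0}}{r}\left(1-e^{-r^2/\ell^2}\right)\hat{\mathbf r}.\tag{12}$$

For $r\gg\ell$ this is the logarithmic potential of Ref. [1], with $r_1=\sqrt{GM/a_0}$ now an output.

The same conclusion holds for a galaxy of any shape. If its mass $M$ lies within a distance $R$ of the origin, then at all $r>R$

$$|\mathbf g-\mathbf g_0|\le4.4\,\sqrt{GMa_0}\;\frac{R}{(r-R)^2}.\tag{13}$$

To show this we need two estimates, valid for any real function $f$ and unit vector $\mathbf n$:

$$|\partial_nK_s*f|\le\sqrt{\frac{K_s*f^2}{2s}},\qquad|\partial_n^2K_s*f|\le\sqrt{\frac{K_s*f^2}{2s^2}}.\tag{14}$$

Both are Cauchy–Schwarz inequalities, because $\int(\partial_nK_s)^2/K_s=1/2s$ and $\int(\partial_n^2K_s)^2/K_s=1/2s^2$.

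Move each mass to $\tau\mathbf x_j$, with $0\le\tau\le1$, and take $f=\partial_\tau\sqrt{\rho_s}$. Applying Cauchy–Schwarz to the sum over bodies gives

$$f^2\le\frac{1}{16s^2}\sum_jm_jK_s(\mathbf y-\tau\mathbf x_j)\left[\mathbf x_j\cdot(\mathbf y-\tau\mathbf x_j)\right]^2.$$

Convolve with $K_s$, using Eq. (11) about the midpoint of $\mathbf x$ and $\tau\mathbf x_j$. Writing $u_j=|\mathbf x-\tau\mathbf x_j|^2/8s$, we find

$$K_s*f^2\le\frac{R^2}{16s\,(8\pi s)^{3/2}}\sum_jm_j(1+2u_j)e^{-u_j}\le\frac{MR^2\,e^{-(r-R)^2/16s}}{8s\,(8\pi s)^{3/2}},$$

since $1+2u\le2e^{u/2}$. Equations (9) and (14) now yield

$$|\partial_\tau\mathbf g|\le\frac{CR\sqrt M}{4(8\pi)^{3/4}}\int_0^\infty\frac{ds}{s^2}\,e^{-(r-R)^2/32s}=\frac{8CR\sqrt M}{(8\pi)^{3/4}(r-R)^2}.$$

As $8C(8\pi)^{-3/4}<4.4\sqrt{Ga_0}$, integration over $\tau$ proves Eq. (13). Hence $v^4\to GMa_0$ for every isolated galaxy, with no parameter adjusted from one galaxy to the next.

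Rotation curves inside the matter can be calculated too. For a Gaussian sphere, $\rho=MK_{\sigma^2/2}$, let $\ell/\sigma\to0$ and substitute $w=\sigma^2/(3s+\sigma^2)$ in Eq. (9). Then

$$v^2=v_N^2+\sqrt{GMa_0}\;\frac{r^2}{4\sigma^2}\int_0^1dw\,\frac{(1+w/2)^{3/4}}{(1-w)^{1/4}}\,e^{-wr^2/4\sigma^2},\tag{15}$$

where $v_N$ is the Newtonian speed. The extra term grows as $r^2$ near the centre and tends to a constant far out, as for a cored DM halo.

We next consider lensing. A nonrelativistic theory does not determine the paths of light, so we adopt the assumption of Ref. [1] that light responds to the total potential as in general relativity. The deflection is $2/c^2$ times the transverse acceleration integrated along the ray. For a point mass and impact parameter $b$, Eq. (12) gives

$$\alpha=\frac{4GM}{bc^2}+\frac{2\pi\sqrt{GMa_0}}{c^2}\,{\rm erf}\!\left(\frac b\ell\right).\tag{16}$$

For an extended lens with $R<b$, we have $r-R\ge(1-R/b)\,r$ along the ray. By Eq. (13), the second term then changes by at most $4.4\,Rb/(b-R)^2$ times $2\pi\sqrt{GMa_0}/c^2$. When $b\gg R,\ell$, the mass inferred using Newton's potential is

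$$M'=M\left(1+\frac{\pi b}{2}\sqrt{\frac{a_0}{GM}}\right).$$

This is the enhancement of Ref. [1], now consistent with the Tully–Fisher speed at every mass.

Cosmology is a more severe test. With constant $\lambda$, the extra field at the centre of a uniform ball of density $\bar\rho$ and radius $L$ has divergence $-4\pi\lambda\bar\rho L$, which has no large-volume limit. In MOND the acceleration inside such a ball varies as $\sqrt r$ at low accelerations, which is incompatible with uniform expansion [6,13].

Neither difficulty arises here. Relative accelerations are governed by the symmetric tidal tensor $T_{ab}=\partial_ag_b$. Let $\|T\|$ denote the largest modulus of its eigenvalues. Suppose that a density $\eta\ge0$ is added to an arbitrary density $\rho$. Since $0\le\sqrt{\rho_s+\eta_s}-\sqrt{\rho_s}\le\sqrt{\eta_s}$, the second estimate in Eq. (14) gives

$$\big\|T[\rho+\eta]-T[\rho]\big\|(\mathbf x)\le\frac{C}{\sqrt2}\int_{s_0}^\infty\frac{ds}{s^{5/4}}\sqrt{\eta_{2s}(\mathbf x)}.\tag{17}$$

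Let $\eta\le\bar\rho$ vanish within a distance $D$ of $\mathbf x$. The kernel $K_{2s}$ has mean square radius $12s$, so $\eta_{2s}(\mathbf x)\le\bar\rho\,\min(1,12s/D^2)$. The change in the tide is therefore at most

$$\frac{8C\sqrt{\bar\rho}}{\sqrt2}\left(\frac{12}{D^2}\right)^{1/4}<65\sqrt{\frac{Ga_0\bar\rho}{D}}.\tag{18}$$

Remote matter of bounded density thus has a vanishing effect, however it is arranged. In an infinite uniform medium $\sqrt{\rho_s}$ is constant and $T=0$. Homogeneous expansion is consequently a solution, and it obeys the usual Friedmann equation. The additional Friedmann term of Ref. [1] is absent, and so is the lower matter density fitted with it.

The new force acts instead on the perturbations. For a density contrast $\delta$ of physical wavenumber $k$, we have to first order $\sqrt{\rho_s}=\sqrt{\bar\rho}\,(1+\frac12e^{-sk^2}\delta)$. Equation (9) becomes

$$\mathbf g=\tfrac12C\sqrt{\bar\rho}\,(2k^2)^{-3/4}\,\Gamma\!\left(\tfrac34,\tfrac{k^2\ell^2}{6}\right)\nabla\delta,$$

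with $\Gamma$ the upper incomplete gamma function. Adding the Newtonian acceleration $4\pi G\bar\rho\,k^{-2}\nabla\delta$, the pressureless fluid equations give

$$\ddot\delta+2H\dot\delta=4\pi G\bar\rho\,(1+\beta)\,\delta,\qquad\beta\simeq0.178\sqrt{\frac{a_0k}{G\bar\rho}}\quad(k\ell\ll1),\tag{19}$$

where $H$ is the Hubble parameter. This equation is linear, whereas the low-acceleration MOND force about a uniform background scales as the square root of the perturbation [13].

For a fixed comoving mode, $\beta$ is proportional to the scale factor $a$. In a flat matter-dominated universe, the variable $\zeta=\sqrt{6\beta}$ turns Eq. (19) into $\zeta^2\delta''+2\zeta\delta'=(6+\zeta^2)\delta$. Its growing solution is

$$\delta\propto\left(\frac1\zeta+\frac3{\zeta^3}\right)\sinh\zeta-\frac3{\zeta^2}\cosh\zeta.\tag{20}$$

This starts as the standard mode $\delta\propto a$, and exceeds that mode about $120$-fold by $\beta=17$. For comparison, the present baryon density, $4\times10^{-28}\ {\rm kg\,m^{-3}}$, gives $\beta\approx20$ at $k=0.1\ {\rm Mpc}^{-1}$. The theory therefore supplies extra growth, another task usually assigned to DM. The effect depends strongly on scale, and we do not claim that it reproduces the observed power spectrum.

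Where might an energy such as Eq. (4) come from? We have no microscopic derivation, but Newton's own energy has the same form. Because $\int_0^\infty ds\,K_{2s}(r)=1/8\pi r$, it can be written, apart from self-energies, as

$$U_N=-4\pi G\int_0^\infty ds\int d^3y\,\rho_s^2.\tag{21}$$

The new term lowers the exponent from $2$ to $3/2$. It takes over wherever the coarse-grained surface density $\sqrt s\,\rho_s$ falls below a value of order $a_0/G$.

The mathematical ingredients have precedents. The choice of exponent was suggested by the Wolff potential $\int\sqrt{M(<r)}\,dr/r$, which is known to control solutions of the 3-Laplace equation, the low-acceleration limit of AQUAL [14]. The positivity in Eq. (10) is a form of the known monotonicity of norms of Gaussian mixtures as their centres approach one another [15]. To our knowledge, the force law (5)–(7) and the consequences drawn from it here are new.

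The comparison with MOND can now be made exact. For $\ell\to0$, the upper bound in Eq. (7) is the low-acceleration MOND two-body force, and Eq. (8) is the MOND virial relation. Milgrom derived both for a broad class of field theories [16]. At finite $\ell$, Eq. (3) gives $W(s_0)\le2M(\ell^3\max\rho_{s_0})^{1/2}$, which is negligible when no region of size $\ell$ holds much of the mass. The virial theorem then gives $\langle v^2\rangle=\frac23\sqrt{GMa_0}$ for a stationary system whose Newtonian binding is small.

The dependence on the environment, however, differs from that of AQUAL and QUMOND. If an external mass $M_e$ lies wholly beyond a distance $D$, then $\eta_{2s}\le M_e(8\pi s)^{-3/2}e^{-D^2/8s}$. Equation (17) gives

$$\big\|T[\rho+\eta]-T[\rho]\big\|\le6.2\,\frac{\sqrt{GM_ea_0}}{D^2}.\tag{22}$$

This includes all nonlinear effects of $M_e$ on the internal accelerations. It tends to zero when $D\to\infty$ with the Newtonian field $GM_e/D^2$ held fixed. There is thus no external field effect, for any value of $\ell$.

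The Solar System is covered by the same inequality. Set $\rho=0$ in Eq. (17), and let $\eta$ be all the matter, including the Sun and the Galaxy. If its Gaussian averages about $\mathbf x$ satisfy $\eta_{2s}(\mathbf x)\le\rho_*$ for all $s\ge s_0$, then

$$\|T\|\le33\sqrt{\frac{Ga_0\rho_*}{\ell}}.\tag{23}$$

Take $\rho_*=0.3\,M_\odot\,{\rm pc}^{-3}$, about three times the local baryon density, and $\ell=30$ pc. Then $\|T\|<4.5\times10^{-28}\ {\rm s^{-2}}$. The quadrupole $Q_2$ constrained by Cassini is a difference of tidal components, so

$$|Q_2|\le2\|T\|<9\times10^{-28}\ {\rm s^{-2}}.$$

This is half the uncertainty of the measured value, $(1.6\pm1.8)\times10^{-27}\ {\rm s^{-2}}$ [11]. Screening MOND with a new length is not itself a new idea [10,17]. Here it yields a bound that needs no model of the Galaxy beyond $\rho_*$.

Equation (23) also limits the anomalous acceleration of a nearby solar-mass binary, $10^4$ au wide, to about one per cent of the Newtonian value. This agrees with Ref. [18]. Confirmation of the anomaly reported in Ref. [19], or of a true external field effect, would rule the proposal out.

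In summary, the logarithmic potential can be made to set its own scale. A single energy function replaces the fitted length of Ref. [1] by $\sqrt{GM/a_0}$ and gives attractive pair forces with sharp bounds. It also combines the mass–velocity laws of MOND with a quiet Solar System and a consistent Newtonian cosmology.

The theory is nonrelativistic, contains the extra constant $\ell$, and has not been fitted to data. Its transition between the two force regimes is gradual, while some recent rotation curves favour a sharper one [20]. It does not address the residual missing mass in clusters, nor the microwave background, for which relativistic MOND theories have been built [21]. A covariant completion and a fit to resolved galaxies are the natural next steps.

**References**

[1] S. Das and S. Sur, *Dark matter or strong gravity?*, arXiv:2205.07153.

[2] J. E. Tohline, in *Internal Kinematics and Dynamics of Galaxies*, IAU Symposium 100 (1983); J. R. Kuhn and L. Kruglyak, Astrophys. J. **313**, 1 (1987).

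[3] S. S. McGaugh, J. M. Schombert, G. D. Bothun and W. J. G. de Blok, Astrophys. J. **533**, L99 (2000).

[4] F. W. Hehl and B. Mashhoon, arXiv:0812.1059; arXiv:0902.0560.

[5] A. Giusti, *MOND-like fractional Laplacian theory*, arXiv:2002.07133.

[6] J. E. Felten, Astrophys. J. **286**, 3 (1984).

[7] M. Milgrom, Astrophys. J. **270**, 365 (1983).

[8] J. Bekenstein and M. Milgrom, Astrophys. J. **286**, 7 (1984).

[9] M. Milgrom, *Quasi-linear formulation of MOND*, arXiv:0911.5464.

[10] M. Milgrom, arXiv:2305.01589; arXiv:2305.19986; arXiv:2610.21699.

[11] H. Desmond, A. Hees and B. Famaey, Mon. Not. R. Astron. Soc. **530**, 1781 (2024); R. S. Park et al. (2026), as reviewed in Ref. [20] and in *The MOND research program: A white paper on status and prospects*, arXiv:2612.15663.

[12] M. Milgrom, arXiv:2503.07106; arXiv:2510.16520.

[13] R. H. Sanders, Mon. Not. R. Astron. Soc. **296**, 1009 (1998); A. Nusser, ibid. **331**, 909 (2002).

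[14] L. I. Hedberg and T. H. Wolff, Ann. Inst. Fourier **33**, 161 (1983); T. Kilpeläinen and J. Malý, Acta Math. **172**, 137 (1994).

[15] J. Bennett, A. Carbery and T. Tao, Acta Math. **196**, 261 (2006); G. Aishwarya and D. Li, *The Kneser–Poulsen phenomena for entropy*, arXiv:2409.03664.

[16] M. Milgrom, *General virial theorem for modified-gravity MOND*, arXiv:1311.2579.

[17] E. Babichev, C. Deffayet and G. Esposito-Farèse, Phys. Rev. D **84**, 061502 (2011).

[18] S. A. Cookson et al., arXiv:2602.24035.

[19] K.-H. Chae et al., arXiv:2601.21728.

[20] A. A. Vărăşteanu et al., arXiv:2608.03576.

[21] C. Skordis and T. Złośnik, Phys. Rev. Lett. **127**, 161302 (2021).
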